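\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\vi}{\varphi}
\newcommand{\ta}{{}^{\varphi}}
\newcommand{\gS}{\mathfrak S}
\newcommand{\wS}{\widehat{\mathfrak S}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Diso}{\mathbb D_{\mathrm{iso}}}

\begin{document}

\title{Weakly admissible Hodge--Pink structures\\ and lower limits of $\gS$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Our aim is to give a short proof of the theorem of Genestier and Lafforgue \cite[th\'eor\`eme 0.6]{GL} that identifies the $\vi/\gS$-modules of Breuil and Kisin, taken up to isogeny, with the weakly admissible Hodge--Pink $\vi$-modules. As explained in \cite[\S1]{GL}, this theorem contains Corollary 1.3.15 of \cite{Kis}, from which Kisin deduces the theorem ``weakly admissible implies admissible'' of Colmez and Fontaine \cite{CF}.

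The usual proofs of the Colmez--Fontaine theorem rest on the fundamental lemma of $p$-adic Hodge theory \cite{CF,Col1}, on Kedlaya's slope filtrations \cite{Ked,Ber,Kis}, or on the classification of vector bundles on the Fargues--Fontaine curve \cite{FF}. The most elementary proof we know, and the closest to ours, is that of \cite{GL}. There one shows that admissibility is stable under extensions, reduces to an irreducible object over an algebraically closed residue field, and bounds a sequence of lattices by means of the Dieudonn\'e--Manin classification, a finiteness theorem of Rapoport and Zink \cite{RZ} and a study of polygons. One then constructs a limit in an auxiliary category of pseudo-iso-$\vi/\gS$-modules.

None of these steps occurs below. We write down the required module by a formula, and justify the formula with one estimate on determinants and a compactness lemma. The same estimate gives the rest of the theorem. Beyond basic algebra, the only result we quote is that a finitely generated reflexive module over a regular local ring of dimension $2$ is free \cite[lemme 6]{Ser}. We do not discuss the integral theory of \cite[\S5]{GL}.

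\medskip

We keep the notation of \cite{GL}. Thus $k$ is a perfect field of characteristic $p$, $W=W(k)$, $K_0=W[\frac1p]$ and $\gS=W[[u]]$. The Frobenius $\vi$ of $W$ is extended to $K_0[[u]]$ by $\vi(u)=u^p$. We fix an Eisenstein polynomial $E\in W[u]$ of degree $e$, so that $\gS/E\gS$ is the ring of integers $\cO_K$ of $K=K_0[u]/(E)$. The $E$-adic completion $\wS$ of $\gS[\frac1p]$ is a discrete valuation ring with residue field $K$. The pullback of a module $M$ by $\vi$ is written $\ta M$.

\begin{defi}
A \emph{$\vi/\gS$-module} is a finite free $\gS$-module $\gM$ with an isomorphism $\vi_\gM:\ta\gM[\frac1E]\to\gM[\frac1E]$. These objects form a category $\mathrm{Mod}^\vi_{/\gS}$.

A \emph{Hodge--Pink $\vi$-module} is a finite-dimensional $K_0$-vector space $D$ with an isomorphism $\vi_D:\ta D\to D$ and an $\wS$-lattice $V_D$ in $\ta D\otimes_{K_0}\wS[\frac1E]$. These objects form a category $MHP(\vi)$, whose morphisms are the linear maps that commute with Frobenius and send lattice into lattice.
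\end{defi}

In place of $V_D$ we use the equivalent datum
$$L_D=\vi_D(V_D)\subset D\otimes_{K_0}\wS[\tfrac1E].$$
In any basis of $D$, the integer $t_N(D)$ is the valuation of $\det\vi_D$, and $t_H(D)$ is defined by $\det L_D=E^{-t_H(D)}\wS$. We put
$$\delta(D)=t_N(D)-t_H(D).$$
A sub-$\vi$-module is a subspace $D'$ with $\vi_D(\ta D')=D'$. We give it the lattice $L_D\cap(D'\otimes\wS[\frac1E])$, and we give $D/D'$ the image of $L_D$. Then $\delta(D)=\delta(D')+\delta(D/D')$.

\begin{defi}
We call $D$ \emph{weakly admissible} when $\delta(D)=0$ and $\delta(D')\geq0$ for all sub-$\vi$-modules $D'$.
\end{defi}

The Dieudonn\'e functor $\Diso:\mathrm{Mod}^\vi_{/\gS}\otimes_{\mathbb Z_p}\mathbb Q_p\to MHP(\vi)$ is recalled in Section~\ref{s1}. Here is the statement to be proved.

\begin{thm}[Genestier--Lafforgue]\label{main}
The functor $\Diso$ is an equivalence from $\mathrm{Mod}^\vi_{/\gS}\otimes_{\mathbb Z_p}\mathbb Q_p$ onto the full subcategory of weakly admissible objects of $MHP(\vi)$.
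\end{thm}

The article is organized as follows.

Section~\ref{s1} constructs $\Diso$ and reduces the theorem to the case $L_D\subset D\otimes\wS$. It contains nothing new.

Section~\ref{s2} introduces an operator $T$ on the $\gS$-submodules of $D[[u]]$: apply Frobenius, then keep the elements that lie in $L_D$. This operator commutes with infinite intersections, so every lower limit
$$M_\infty=\bigcup_{m\geq0}\ \bigcap_{n\geq m}T^nM$$
is a fixed point. We bound the determinant of $M_\infty$, and deduce that $\Diso$ is fully faithful with weakly admissible values.

Section~\ref{s3} proves essential surjectivity. We take for $M$ the unit ball $\Lambda$ of a Gauss norm. The inequalities $\delta(D')\geq0$ make $\Lambda_\infty$ finitely generated. Compactness and the equality $\delta(D)=0$ give it full rank. Its bidual is the required $\vi/\gS$-module.

The last section extends the result to other coefficient rings.

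\medskip

Several ingredients are borrowed. On free modules, $T$ is the recursion that defines the modules $\beta_n$ of \cite[d\'efinition 4.3]{GL}. Estimates at the radii $\rho^{1/p^n}$ are used throughout \cite[\S\S3--4]{GL}, and a lower limit appears in \cite[proposition 2.2]{GL}, for lattices over a discrete valuation ring that are already known to be bounded above and below. The plan of intersecting iterates to get a stable lattice and then comparing volumes is modelled on Laffaille's construction of strongly divisible lattices \cite{Laf}; see also \cite{Bre}. The inverse of the map \eqref{sigma} below is the usual Cartier or $\psi$ decomposition, and compact modules stable under $\psi$ are familiar from Colmez's work \cite{Col2}. What appears to be new is to apply $T$ to a ball, which is not finitely generated, and to pass to the limit first. Weak admissibility is then applied only once, to the limit.

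\medskip

For a power series $x$ we write $x[j]$ for the coefficient of $u^j$, and $x(0)=x[0]$. For a set $M$ of power series, $M(0)$ is the set of their constant terms. Note that $E$ is invertible in $K_0[[u]]$.

\section{The Dieudonn\'e functor}\label{s1}

For $0<r<1$ and $f\in K_0[[u]]$ put $|f|_r=\sup_j|f[j]|\,r^j\in[0,+\infty]$. The series with $|f|_r<\infty$ form a Banach algebra $B_r$, and we put $\cO=\bigcap_rB_r$. We have $|\vi(f)|_r=|f|_{r^p}$, and $|f|_r\leq1$ for $f\in\gS$. Once and for all we choose $\rho$ with
$$\rho^{pe}<|p|<\rho^e,$$
and we write $B=B_\rho$. The product $\lambda=\prod_{n\geq0}\vi^n(E/E(0))$ converges in every $B_r$. As $|E/E(0)-1|_{\rho^p}<1$, we have $|\vi(\lambda)-1|_\rho<1$, whence
\begin{equation}\label{lambda}
\lambda=\frac{E}{E(0)}\,\vi(\lambda)\in E\,B^\times .
\end{equation}

The next lemma is Weierstrass division.

\begin{lem}\label{div}
Let $\rho\leq r<1$.

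a) Every element of $B_r$ is uniquely of the form $Ef+g$ with $f\in B_r$ and $g\in K_0[u]$ of degree $<e$, and $|Ef+g|_r=\max(r^e|f|_r,|g|_r)$.

b) For $f\in B$, the equality $|Ef|_r=r^e|f|_r$ holds in $[0,+\infty]$.
\end{lem}

\begin{proof}
Assertion a) is clear with $u^e$ in place of $E$. Now $|E-u^e|_r\leq|p|<r^e$, and a bijective isometry of ultrametric Banach spaces remains one after adding an operator of norm $<1$. This gives a). For b) it remains to see that $Ef\in B_r$ implies $f\in B_r$. Divide $Ef$ by $E$ in $B_r$; the quotient is $f$, by uniqueness of division in $B$.
\end{proof}

It follows that $B/E^nB=K_0[u]/(E^n)=\wS/E^n\wS$, and that the projection of $B$ onto this finite-dimensional $K_0$-vector space is continuous. We obtain a homomorphism of $\gS$-algebras $B\to\wS$, under which the inverse image of $E^n\wS$ is $E^nB$. It induces $\cO[\frac1\lambda]\subset B[\frac1E]\to\wS[\frac1E]$.

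Let $\gM$ be a $\vi/\gS$-module of rank $d$. Put $D=(\gM/u\gM)[\frac1p]$ and $\vi_D=\vi_\gM\bmod u$. We say that $\gM$ is \emph{anti-effective} if $\gM\subset\vi_\gM(\ta\gM)$. The following is Dwork's argument, as in \cite[Lemma 1.2.6]{Kis} and \cite[lemme 3.5]{GL}; our $\eta$ is the map $\xi^{-1}$ of \cite{GL}.

\begin{lem}\label{dwork}
There is a unique $K_0[[u]]$-linear map $\eta:\gM\otimes_\gS K_0[[u]]\to D[[u]]$ that is the identity modulo $u$ and satisfies $\eta\,\vi_\gM=\vi_D\,\ta\eta$. It is functorial in $\gM$. Its matrix $Y$, in a basis of $\gM$ and the induced basis of $D$, satisfies
$$Y\in GL_d(\cO[\tfrac1\lambda])\quad\text{and}\quad\det Y\in\lambda^{-t_N(D)}\gS^\times.$$
If $\gM$ is anti-effective, the entries of $Y$ lie in $\cO$.
\end{lem}

\begin{proof}
Let $A\in GL_d(\gS[\frac1E])$ be the matrix of $\vi_\gM$. The conditions read
$$Y=A(0)\,\vi(Y)\,A^{-1},\qquad Y(0)=1.$$
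Since $\vi$ multiplies the $u$-adic order by $p$, a solution of an equation $Z=A_2(0)\vi(Z)A_1^{-1}$ is determined by $Z(0)$. This gives uniqueness. It also gives functoriality: if $G$ is the matrix of a morphism $\gM_1\to\gM_2$, then $Y_2G$ and $G(0)Y_1$ are two solutions with the same constant term.

Replacing $A$ by $E^{-s}A$ replaces $Y$ by $\lambda^sY$ and $t_N(D)$ by $t_N(D)-sd$. So we may assume that $\gM$ is anti-effective, that is, $A^{-1}\in M_d(\gS)$. Put $Z_0=1$ and $Z_{n+1}=A(0)\vi(Z_n)A^{-1}$. If $c\geq0$ is such that $p^cA(0)\in M_d(W)$, induction gives
$$Z_{n+1}-Z_n\in p^{-c(n+1)}u^{p^n}M_d(\gS).$$
Hence $(Z_n)$ converges in every $M_d(B_r)$ to a solution $Y\in M_d(\cO)$. As $E$ is prime in $\gS$, we have $\det A=wE^t$ with $w\in\gS^\times$, and $t=t_N(D)$ by reduction modulo $u$. Thus $\det Y=\lambda^{-t}\prod_{n\geq0}\vi^n(w(0)/w)$, and the product converges in $1+u\gS$.
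\end{proof}

\begin{defi}[{\cite[d\'efinition 3.8]{GL}}]
The object $\Diso(\gM)$ is $(D,\vi_D)$ with the lattice $L_D=\eta(\gM\otimes_\gS\wS)$ spanned by the columns of $Y$.
\end{defi}

The relation $G=Y_2^{-1}G(0)Y_1$ shows that $\Diso$ is faithful, and the formula for $\det Y$ shows that
\begin{equation}\label{deg0}
\delta(\Diso(\gM))=0 .
\end{equation}

We say that a Hodge--Pink $\vi$-module $D$ is \emph{anti-effective} if $L_D\subset D\otimes\wS$. By Lemma~\ref{dwork}, $\Diso$ sends anti-effective objects to anti-effective objects. It also intertwines the autoequivalences
$$(\gM,\vi_\gM)\mapsto(\gM,E^{-s}\vi_\gM),\qquad(D,\vi_D,L_D)\mapsto(D,E(0)^{-s}\vi_D,E^sL_D).$$
These preserve all the numbers $\delta(D')$, and make any given object anti-effective for large $s$. It therefore suffices to prove Theorem~\ref{main} for anti-effective objects. \emph{In Sections~\ref{s2} and~\ref{s3}, all the objects we start from are assumed anti-effective.}

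\section{Lower limits and determinants}\label{s2}

Let $D$ be a Hodge--Pink $\vi$-module of dimension $d$. Put $h=-t_H(D)$; this is the length of $(D\otimes\wS)/L_D$. Let $\cL\subset D\otimes B$ be the inverse image of $L_D$. It contains $E^hD\otimes B$.

We choose a basis of $D$, and use it to define determinants and maximum norms $|\cdot|_r$ on $D[[u]]$. For a set $M$ we put $|M|_r=\sup_{x\in M}|x|_r$. A \emph{bounded module} is an $\gS$-submodule $M\subset D[[u]]$ with $|M|_\rho<\infty$. This notion does not depend on the basis, and $M$ need not be finitely generated.

Let $\Phi$ be the $\vi$-semilinear map of $D[[u]]$ given by $\Phi(x)=\sum_j\vi_D(x[j]\otimes1)\,u^{pj}$. As $k$ is perfect, $\Phi$ is bijective on $D$. Sorting exponents modulo $p$, we see that
\begin{equation}\label{sigma}
\sigma:D[[u]]^{\oplus p}\to D[[u]],\qquad(x_0,\dots,x_{p-1})\mapsto\sum_{a=0}^{p-1}u^a\Phi(x_a)
\end{equation}
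is a bijection. For an $\gS$-submodule $M\subset D[[u]]$, let $\Phi^*M$ be the $\gS$-module generated by $\Phi(M)$. Since $\gS=\sum_{a<p}u^a\vi(\gS)$, we have $\Phi^*M=\sigma(M^{\oplus p})$.

\begin{defi}
For an $\gS$-submodule $M\subset D[[u]]$ we put
$$TM=\Phi^*M\cap\cL\qquad\text{and}\qquad M_\infty=\bigcup_{m\geq0}\ \bigcap_{n\geq m}T^nM .$$
\end{defi}

Because $\sigma$ is bijective, $\Phi^*$ and $T$ commute with intersections of nonempty families and with increasing unions. Consequently
\begin{equation}\label{fixed}
T(M_\infty)=M_\infty .
\end{equation}
If $M$ is bounded then $|\Phi^*M|_{\rho^{1/p}}<\infty$, so $TM$ is bounded. For $M\subset D\otimes B$ we have
\begin{equation}\label{sandwich}
E^h\,\Phi^*M\subset TM\subset\Phi^*M .
\end{equation}
A morphism $f$ of Hodge--Pink $\vi$-modules satisfies $f(TM)\subset T(f(M))$.

We write $\det M$ for the $\gS$-submodule of $K_0[[u]]$ generated by the determinants of $d$-tuples of elements of $M$. If $x_1,\dots,x_d\in M$ have determinant $g$ and $g(0)\neq0$, Cramer's rule gives
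\begin{equation}\label{cramer}
M\subset\sum_{i=1}^d g^{-1}(\det M)\,x_i .
\end{equation}

\begin{prop}\label{det}
Let $M$ be a bounded module. If $\delta(D)>0$, then $\det(M_\infty)=0$. If $\delta(D)=0$, then $\det(M_\infty)\subset p^{-c}\lambda^h\gS$ for some integer $c$.
\end{prop}

\begin{proof}
Replacing $M$ by $TM$, we may assume that $T^nM\subset\cL$ for all $n\geq0$. The determinant of $d$ elements of $\cL$ maps into $\det L_D=E^h\wS$, so it lies in $E^hB=\lambda^hB$. We can therefore write
$$\det(T^nM)=\lambda^hI_n\quad\text{with}\quad I_n\subset B,$$
and $|I_0|_\rho<\infty$ by \eqref{lambda} and Lemma~\ref{div}. The inclusion $T^{n+1}M\subset\Phi^*T^nM$ gives $\lambda^hI_{n+1}\subset p^{t_N(D)}\vi(\lambda)^h\,\gS\,\vi(I_n)$. By \eqref{lambda}, this means
$$E^hI_{n+1}\subset p^{\delta(D)}\,\gS\,\vi(I_n).$$
Put $\rho_n=\rho^{1/p^n}$. By Lemma~\ref{div} b),
$$\rho_{n+1}^{eh}\,|I_{n+1}|_{\rho_{n+1}}\leq|p|^{\delta(D)}\,|I_n|_{\rho_n}.$$
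As $\rho_1\cdots\rho_n\geq\rho$, we get $|I_n|_{\rho_n}\leq C|p|^{n\delta(D)}$ with $C=\rho^{-eh}|I_0|_\rho$.

An element $f$ of $\lambda^{-h}\det(M_\infty)$ lies in $I_n$ for all large $n$. For these $n$ and for every $j$,
$$|f[j]|\leq C\,|p|^{n\delta(D)}\rho_n^{-j}.$$
Let $n$ tend to infinity, so that $\rho_n\to1$. We find $f[j]=0$ if $\delta(D)>0$, and $|f[j]|\leq C$ if $\delta(D)=0$.
\end{proof}

\begin{prop}\label{easy}
The functor $\Diso$ is fully faithful, and its values are weakly admissible.
\end{prop}

\begin{proof}
We identify each $\vi/\gS$-module $\gM$ with its image under $\eta$, so that $\vi_\gM$ is induced by $\Phi$. Then $\gM$ is bounded and contained in $\cL$, and anti-effectivity says that $\gM\subset\Phi^*\gM$. Thus $\gM\subset T\gM$. Note also that any module $M$ with $M\subset TM$ is contained in $M_\infty$.

Let $f:\Diso(\gM_1)\to\Diso(\gM_2)=D$ be a morphism. The module $M=f(\gM_1)+\gM_2$ is bounded and satisfies $M\subset TM$. By \eqref{deg0} and Proposition~\ref{det}, $\det M\subset p^{-c}\lambda^h\gS$. Here we use the basis of $D$ induced by a basis of $\gM_2$; the latter has determinant in $\lambda^h\gS^\times$ by Lemma~\ref{dwork}. So \eqref{cramer} gives $p^cf(\gM_1)\subset\gM_2$. As $f$ commutes with $\Phi$, the map $p^cf$ restricts to a morphism $\gM_1\to\gM_2$, whose image under $\Diso$ is $p^cf$. Hence $\Diso$ is full, and we already know that it is faithful.

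Now let $D'$ be a proper sub-$\vi$-module of $D=\Diso(\gM)$, and let $M$ be the image of $\gM$ in $(D/D')[[u]]$. Again $M$ is bounded and $M\subset TM$. Since $M(0)$ spans $D/D'$, we have $\det M\neq0$. Proposition~\ref{det} forces $\delta(D/D')\leq0$, and so $\delta(D')\geq0$ by \eqref{deg0}.
\end{proof}

\section{Weakly admissible implies admissible}\label{s3}

It remains to show that a weakly admissible $D$ comes from a $\vi/\gS$-module. We state two propositions, deduce the theorem from them, and then prove them. Consider the bounded module
$$\Lambda=\{x\in D[[u]]:\ |x|_\rho\leq1\}.$$

\begin{prop}\label{small}
Suppose that $\delta(D')\geq0$ for every sub-$\vi$-module $D'$ of $D$. Then $\Lambda_\infty$ is a finitely generated $\gS$-module, and its rank is the dimension of the $K_0$-span of $\Lambda_\infty(0)$.
\end{prop}

\begin{prop}\label{large}
Suppose that $\delta(D)=0$ and that $\Lambda_\infty$ is finitely generated. Then $\Lambda_\infty(0)$ spans $D$.
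\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Propositions~\ref{small} and~\ref{large}]
Let $D$ be weakly admissible and put $X=\Lambda_\infty$. This module is finitely generated, torsion-free and of rank $d$. By \eqref{fixed} and \eqref{sandwich}, we have $X\subset\cL$ and $X[\frac1E]=(\Phi^*X)[\frac1E]$ in $D[[u]]$.

Let $\gM$ be the bidual of $X$. It is reflexive, hence free of rank $d$. As $X$ is free at the primes of height $\leq1$, the quotient $\gM/X$ has finite length. In particular it is killed by a power of $p$, so
$$X\subset\gM\subset X[\tfrac1p]\subset\cL .$$
The map $\sigma$ induces a semilinear bijection of $W$-modules from $(\gM/X)^{\oplus p}$ to $\Phi^*\gM/\Phi^*X$, so the latter has finite length too. Both quotients are therefore killed by a power of $E$, and
$$(\Phi^*\gM)[\tfrac1E]=(\Phi^*X)[\tfrac1E]=X[\tfrac1E]=\gM[\tfrac1E].$$
Thus $\Phi$ induces a surjection $\vi_\gM:\ta\gM[\frac1E]\to\gM[\frac1E]$ of free modules of rank $d$. It is an isomorphism, and $\gM$ is a $\vi/\gS$-module.

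Since $X(0)$ spans $D$, the map $x\mapsto x(0)$ identifies $(\gM/u\gM)[\frac1p]$ with $D$, compatibly with Frobenius. By uniqueness in Lemma~\ref{dwork}, $\eta$ is then given by the inclusion $\gM\subset D[[u]]$. As $\gM\subset\cL$, the lattice of $\Diso(\gM)$ is contained in $L_D$. Both lattices have determinant $E^{-t_N(D)}\wS$, by \eqref{deg0} and because $\delta(D)=0$. They are equal, and $\Diso(\gM)\simeq D$. With Proposition~\ref{easy}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Put $X=\Lambda_\infty$, and let $D'$ be the span of $X(0)$. By \eqref{fixed}, $X\subset\sigma(X^{\oplus p})$. So for $x\in X$ and $j\geq0$ there is $y\in X$ with
$$x[j]=\Phi\big(y[\lfloor j/p\rfloor]\big).$$
For $j=0$ this gives $D'\subset\Phi(D')$. The dimensions being equal, $D'$ is a sub-$\vi$-module. Induction on $j$ then gives $X\subset D'[[u]]$. We may assume $D'\neq0$.

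Since $\Phi^*(D'[[u]])=D'[[u]]$ and $\Phi^*$ commutes with intersections, the operator $T'$ attached to $D'$ satisfies $T'(M\cap D'[[u]])=TM\cap D'[[u]]$ for all $M$. Hence $X$ is also the lower limit, formed for $D'$, of the bounded module $\Lambda\cap D'[[u]]$. As $\delta(D')\geq0$, Proposition~\ref{det} applies to $D'$: with determinants taken in $D'$, the module $\det X$ is contained in a cyclic $\gS$-submodule of $K_0[[u]]$.

Choose $x_1,\dots,x_{d'}\in X$ whose constant terms form a basis of $D'$. They are linearly independent, and \eqref{cramer} places $X$ in an $\gS$-module with $d'$ generators. As $\gS$ is noetherian, $X$ is finitely generated of rank $d'$.
\end{proof}

For Proposition~\ref{large} we need three lemmas. From now on $D[[u]]$ carries the topology of coefficientwise $p$-adic convergence. For this topology $\Lambda$ is closed and $\sigma$ is a homeomorphism. Let $\Delta$ be the $W$-lattice spanned by our basis of $D$. The first lemma is a standard form of linear compactness, which goes back to Chevalley \cite{Che}.

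\begin{lem}\label{compact}
Let $N_0\supset N_1\supset\cdots$ be closed bounded modules with intersection $N$. Let $U$ be a $W$-submodule of $D[[u]]$ such that $U\cap N_0$ is open in $N_0$. Then $N_n\subset N+U$ for large $n$.
\end{lem}

\begin{proof}
The $W$-modules $U_i=\{x\in N_0:\ x[j]\in p^i\Delta\text{ for }j<i\}$ are closed and form a decreasing basis of neighbourhoods of $0$ in $N_0$. As $N_0$ is bounded, $N_0/U_i$ has finite length. We can thus choose $n_1<n_2<\cdots$ such that $N_n+U_i$ is independent of $n\geq n_i$. In particular $N_{n_i}\subset N_{n_{i+1}}+U_i$.

Fix $i$ with $U_i\subset U$ and let $y_i\in N_{n_i}$. Choose successively, for $l\geq i$, elements $y_{l+1}\in N_{n_{l+1}}$ with $y_{l+1}-y_l\in U_l$. They converge to some $y$. We have $y\in N$ because the $N_n$ are closed, and $y_i-y\in U_i$. Hence $N_{n_i}\subset N+U$.
\end{proof}

\begin{lem}\label{open}
The bounded modules $\Lambda_n=T^n\Lambda$ are closed, and $\Lambda_n\cap\Lambda_{n+1}$ is open in $\Lambda_{n+1}$ for all $n\geq0$.
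\end{lem}

\begin{proof}
Let $M$ be a closed bounded module. Then $\Phi^*M=\sigma(M^{\oplus p})$ is closed. It is bounded at the radius $\rho^{1/p}>\rho$, so $|x[j]|\rho^j\to0$ uniformly for $x\in\Phi^*M$. Hence the topology of $\Phi^*M$ is that of the norm $|\cdot|_\rho$. For this norm $\Lambda$ is open in $D\otimes B$, and $\cL$ is closed, being the inverse image of a subspace of the finite-dimensional space $D\otimes\wS/E^h\wS$. It follows that $TM$ is closed and that $\Lambda\cap TM$ is open in $TM$.

Thus all the $\Lambda_n$ are closed, and the second assertion holds for $n=0$. If a submodule $M'$ is open in $M$, then $TM'$ is open in $TM$, since $\sigma$ is a homeomorphism. As $\Lambda_n\cap\Lambda_{n+1}=T^n(\Lambda_0\cap\Lambda_1)$, the assertion follows for all $n$.
\end{proof}

By a \emph{frame} we mean an $\gS$-submodule $F\subset D\otimes B$ generated by $d$ elements whose constant terms form a basis of $D$. These elements are then a basis of $F$. We write $v(F)$ for the valuation of the determinant of their constant terms; it depends only on the $W$-lattice $F(0)$. The next lemma is a weak form of the computation of $\det\beta_n$ in \cite[\S4]{GL}.

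\begin{lem}\label{volume}
If $F$ is a frame, so is $TF$, and $v(TF)\leq v(F)+\delta(D)$.
\end{lem}

\begin{proof}
The module $F_0=\Phi^*F$ is a frame, with $v(F_0)=v(F)+t_N(D)$. Choose lattices $D\otimes\wS=L_0\supset L_1\supset\dots\supset L_h=L_D$ with $L_i/L_{i+1}\simeq K$, and let $F_i$ be the inverse image of $L_i$ in $F_0$. Then $F_h=TF$, and $F_{i+1}$ is the kernel of an $\gS$-linear map $F_i\to K$.

Suppose that $F_i$ is a frame. If this map is zero, $F_{i+1}=F_i$. If not, order a basis $x_1,\dots,x_d$ of $F_i$ so that the image of $x_1$ has the least valuation. Since $\gS\to\cO_K$ is onto, we can subtract multiples of $x_1$ from $x_2,\dots,x_d$ so that these map to zero. Then $F_{i+1}$ is the frame with basis $Ex_1,x_2,\dots,x_d$, and $v(F_{i+1})=v(F_i)+1$. In total, $v(TF)\leq v(F)+t_N(D)+h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
We first construct a module $P$ with $TP\subset P$. Since $X=\Lambda_\infty$ is finitely generated, the increasing union that defines it is stationary. So for some $m$,
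$$X=\bigcap_{n\geq m}\Lambda_n=\bigcap_{n\geq m+1}\Lambda_n .$$
By Lemma~\ref{open}, we may apply Lemma~\ref{compact} to $N_n=\Lambda_{m+1}\cap\dots\cap\Lambda_{m+1+n}$ and $U=\Lambda_m$. We get an $n$ with $N_n\subset X+\Lambda_m=\Lambda_m$. Put
$$P=\Lambda_m\cap\dots\cap\Lambda_{m+n}.$$
Then $TP=N_n\subset P$. The $T^iP$ thus form a decreasing sequence of closed bounded modules, whose intersection is $X$.

Next, $P$ contains a frame. Indeed, choose $c\geq0$ with $p^c\Delta\subset\Phi(\Delta)$, and define $g_j\in\gS$ by $g_0=1$ and $g_{j+1}=p^cE^h\vi(g_j)$. Then $g_j(0)\neq0$, and $g_j\Delta[[u]]\subset\Lambda_j$ by \eqref{sandwich} and induction. So $F=g_m\cdots g_{m+n}\,\Delta[[u]]$ is a frame contained in $P$.

The $W$-module $P(0)$ is bounded and contains $F(0)$, so it is a lattice in $D$. Let $l$ be the length of $P(0)/F(0)$. For every $i$ we have $T^iF\subset T^iP\subset P$, and $v(T^iF)\leq v(F)$ by Lemma~\ref{volume}, since $\delta(D)=0$. Therefore $(T^iF)(0)$ has colength at most $l$ in $P(0)$, and
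$$p^lP(0)\subset(T^iP)(0)\quad\text{for all }i.$$
Apply Lemma~\ref{compact} again, now to the $T^iP$ and to $U=\{x:\ x(0)\in p^{l+1}P(0)\}$. It gives
$$p^lP(0)\subset X(0)+p^{l+1}P(0).$$
The image of $p^lP(0)$ in $D/K_0X(0)$ is thus a lattice $Q$ with $Q=pQ$. Hence $D/K_0X(0)=0$. This completes the proof of the proposition and of Theorem~\ref{main}.
\end{proof}

\section{Other coefficient rings}\label{s4}

We have not used that $\vi$ lifts the Frobenius of $k$, nor that $W$ has characteristic $0$. Let $W$ now be any complete discrete valuation ring, $z$ a uniformizer, $\vi$ an automorphism of $W$ fixing $z$, and $q\geq2$ an integer. Extend $\vi$ to $\gS=W[[u]]$ by $\vi(u)=u^q$, and fix an Eisenstein polynomial $E\in W[u]$. The definitions of the introduction make sense, the isogeny category being obtained by inverting $z$.

\begin{thm}
In this setting, $\Diso$ is an equivalence from the category of $\vi/\gS$-modules up to isogeny onto that of weakly admissible Hodge--Pink $\vi$-modules.
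\end{thm}

\begin{proof}
The ring $\gS$ is still regular local of dimension $2$, the quotient $\gS/E\gS$ is a discrete valuation ring, and $\gS=\bigoplus_{a<q}u^a\vi(\gS)$. Sections~\ref{s1} to~\ref{s3} apply word for word, with $z$ in place of $p$ where $p$ is a scalar, and $q$ in place of $p$ where it occurs in an exponent or an index.
\end{proof}

This covers the setting of \cite[\S6]{GL}, where $\mathbb Z_p$ is replaced by the ring of integers of a non-archimedean local field. In equal characteristic we recover \cite[th\'eor\`eme 7.3]{GL11} on local shtukas, for a complete discretely valued base field with perfect residue field. Hartl \cite[Theorem 2.5.3]{Har} treats more general base fields by slope filtrations. Our argument does not reach these, since it uses that $\gS$ is noetherian and that $\vi$ is bijective on $W$.

\end{document}
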